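\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[round]{natbib}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\d}{\,\mathrm{d}}

\title{Counting the Votes: Which contests can a legislature generate?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Models of lobbying summarise a battle for legislators' votes by a contest function. We determine which contest functions such a battle can generate. Two sides simultaneously divide their budgets among legislators, each legislator follows the higher offer, and a voting rule decides the outcome. A continuous contest function is a uniform limit of values of these Colonel Blotto games if and only if each side's probability of defeat is submultiplicative in its own budget. No Tullock function qualifies. It follows that, under every voting rule, a government that commits its resources first picks its battles: it either wins a law with certainty or abandons it, even when deals are impossible. When budgets are secret and stakes are equal, every neutral rule dissipates at least half of the prize. We also solve the secret-budget contest on every network of approvals. It is equivalent to an all-pay auction whose handicap is the resistance of the network.
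\end{abstract}

\newpage
A fight over a law is a fight over the people who vote on it. Each side must decide which legislators to approach, and how much to offer them, without knowing what the other is doing. This is a Colonel Blotto game, and it has been solved for very few voting rules. So models of lobbying usually replace it with a \emph{contest function}, which turns total spending into a probability of victory.

\citet{langtry} is a good example. He interprets each contest between a government and an interest group as a battle for legislators, and represents it by the lottery of \citet{tullock}. His government spreads its political capital over every contest when it cannot do deals. When it can, it fights only where it is sure to win. This raises a basic question. Which contest functions can a battle for votes actually produce, and what do they imply for lobbying?

Our main contribution is a complete answer, for arbitrary voting rules and legislators who follow the higher offer. There is just one restriction, and it applies to each side. The chance of losing with a budget $s+t$ is at most the chance of losing with $s$, multiplied by the chance of losing with $t$. Every legislature obeys this restriction. Conversely, every continuous contest function that obeys it is generated, to any desired accuracy, by some legislature.

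As a motivating example, suppose that an interest group can win half of the time by matching the government's budget. Now double its money. It can run one campaign that wins half of the time. It can then design a second campaign for exactly those government allocations that would defeat the first, and run the two together. So it wins at least three quarters of the time. Tullock's lottery says two thirds.

The restriction has a sharp consequence. A government that commits its capital before the interest groups respond can never buy a partial chance of victory at a better rate than it can buy certain victory. So it picks its battles under \emph{every} voting rule, with or without deals. The `scattergun' allocation in \citet{langtry} cannot come from vote buying of this kind.

We also study contests where neither side sees the other's budget. If the rule and the stakes are symmetric, the two sides spend at least half of the prize between them. So no such legislature keeps more money out of politics than Tullock's lottery does. And when a law needs a chain of approvals through a network, we find an equilibrium explicitly. Payoffs depend on the network through a single number, its resistance. \\

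\noindent \textbf{Related Literature.}
The results connect work on contest functions with work on multi-battle conflict. Contest functions have been derived from axioms \citep{skaperdas}, from uncertainty about a decision maker \citep{corchon}, and from persuasion \citep{vaidya}; see \citet{jia} for a survey. These papers rationalise particular functional forms. We characterise all the forms that can arise when the only randomness is the contestants' own. The converse half of our result is in the spirit of \citet{mcgarvey}, who showed that majority voting can generate any pattern of pairwise victories.

Vote buying is well understood when offers are made in turn \citep{groseclose, diermeier}. With simultaneous offers, most work has players maximise the total value of the battles they win \citep{gross, roberson}. Less is known when a coalition of battles decides one prize. \citet{barelli} study the existence of a value. \citet{szentes} solve auctions for two out of three objects. \citet{kovenock} solve systems built from weakest-link and best-shot networks, which is the closest predecessor of our network result. \citet{aghajan} study a different network objective, in which an edge is secured by winning both of its ends. \citet{hex} and \citet{kuang} put Tullock noise inside each battle. \citet{paarporn} give a recent survey. To our knowledge, neither the characterisation nor the solution for general networks has appeared before.

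Several tools are borrowed. Our restriction is the `new better than used' property of reliability theory \citep{barlow}. The two-campaign argument resembles the greedy construction of dominating sets in tournaments \citep{megiddo}. The bound on spending is in the spirit of the deviation arguments of \citet{feldman}. Resistance is the extremal length of \citet{duffin}.

\section{Model}
A \emph{government} and an \emph{interest group} contest a law before a finite set $N$ of \emph{legislators}.

\paragraph{Voting rules.} A \emph{voting rule} is a family of \emph{winning} coalitions. It contains $N$, excludes $\emptyset$, and is closed under adding members. A coalition is \emph{blocking} if it meets every winning coalition. The rule is \emph{neutral} if the winning and blocking coalitions are the same. Simple majority with an odd number of legislators is neutral.

\paragraph{Offers.} The government makes offers $x\in\mathbb{R}^N_+$ and the group simultaneously makes offers $y\in\mathbb{R}^N_+$. Write $|x|=\sum_j x_j$. Legislator $j$ supports the government if and only if $x_j>y_j$. Let $w(x,y)=1$ if these supporters form a winning coalition, and $w(x,y)=0$ otherwise. We extend $w$ to lotteries $\mu$ over $x$ and $\nu$ over $y$ by taking expectations.

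\paragraph{Outcome of a law.} Suppose the government has political capital $K$ and the group has a lobbying budget $L$, so that $|x|\le K$ and $|y|\le L$ with certainty. The government's probability of winning is the value of the resulting zero-sum game:
\begin{equation}\label{eq:value}
p(K,L)=\sup_{\mu}\ \min_{|y|\le L} w(\mu,y)=\min_{\nu}\ \sup_{|x|\le K} w(x,\nu).
\end{equation}
Lemma \ref{lem:basic} shows that it exists. We have $p(0,L)=0$, and $p(K,0)=1$ if $K>0$. Rescaling all offers changes no votes. So for $K,L>0$ we can write $p(K,L)=v(K/L)$.

\paragraph{Contest functions.} A \emph{contest function} is a continuous non-decreasing $F:[0,\infty)\to[0,1]$ with $F(0)=0$ and $F(t)\to1$ as $t\to\infty$. It assigns the government a winning probability $F(K/L)$. The group's version is $F^*(t)=1-F(1/t)$, with $F^*(0)=0$. We say that $F$ \emph{can be generated} if, for every $\varepsilon>0$, some voting rule has $|v(t)-F(t)|\le\varepsilon$ for all $t>0$.\footnote{Some approximation is unavoidable, because there are only countably many voting rules.}

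\paragraph{Public budgets.} We consider two ways of choosing budgets. The first is the contest stage of \citet{langtry}. After any deals, the government has capital $K^T\ge0$ and a measurable set $I\subseteq[0,1]$ of laws remains open. Law $i$ is worth $\pi_i>0$ to its interest group and $\alpha_i\pi_i>0$ to the government. It has its own voting rule, taken from a finite list. These data are measurable in $i$, and $\alpha_i$ and $\pi_i$ are bounded.

The government chooses $K_i\ge0$ subject to $\int_I K_i\d i\le K^T$. Each group sees this and chooses $L_i\ge0$. The government then wins law $i$ with the probability $p_i$ given by (\ref{eq:value}). Up to constants, payoffs are
\[
u_i=(1-p_i)\pi_i-L_i,\qquad u_G=\int_I(\alpha_i\pi_ip_i-K_i-L_i)\d i .
\]
Here an equilibrium is a subgame perfect equilibrium with pure choices of budgets.

\paragraph{Secret budgets.} The second has one law, worth $A>0$ to the government and $B>0$ to the group. They choose $x$ and $y$ simultaneously, with no budget constraints. Payoffs are $A\,w(x,y)-|x|$ and $B(1-w(x,y))-|y|$. Here an equilibrium is a Nash equilibrium in mixed strategies.

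\subsection{Discussion}
Voting rules in this sense include supermajorities, weighted votes, vetoes, committees and multiple chambers. Offers are sunk. They are best thought of as district visits, advertising or officials' time, which are used up however the legislator votes.

The substantive assumption is that the offers determine the outcome. The legislature adds no noise. Victory is still uncertain, but only because each side randomises to keep the other guessing.

\section{Results}
\subsection{Which contests are possible}
Return to the two campaigns in the motivating example. Conditional on the first one failing, the government's allocation is still some lottery within its budget. So the second campaign faces a problem no harder than the original one. The same reasoning applies to the government. It turns out that nothing else constrains the contest function.

\begin{prop}\label{prop:main}
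A contest function $F$ can be generated if and only if, for both $H=F$ and $H=F^*$,
\begin{equation}\label{eq:nbu}
1-H(s+t)\le\big(1-H(s)\big)\big(1-H(t)\big)\qquad\text{for all } s,t\ge0 .
\end{equation}
When (\ref{eq:nbu}) holds, for every $\varepsilon>0$ there is a voting rule, and one lottery over budget shares for each side, such that for all $K,L>0$:

(1) with budget $K$, the government's lottery wins with probability at least $F(K/L)-\varepsilon$ against every $y$ with $|y|\le L$, and

(2) with budget $L$, the group's lottery wins with probability at least $1-F(K/L)-\varepsilon$ against every $x$ with $|x|\le K$.

\noindent If also $F=F^*$, this rule can be chosen to be neutral.
\end{prop}

Neither lottery depends on the budgets. So $F$ remains a valid summary of this legislature even if the sides do not know how much their opponent is spending.

The hard part is to build the legislature. We give each side many \emph{plans} for dividing its money. Every pair of opposing plans overlaps in a small committee, which takes a weighted vote. A plan succeeds if it gets through all of its committees. The quotas are fixed and public, but vary across committees in the proportions described by $F$. We then show that however an opponent spends its money, it can do little better than split it among a few of its own plans. Condition (\ref{eq:nbu}) says exactly that such splitting does not help.

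\begin{cor}\label{cor:tullock}
(i) No Tullock function $F(t)=t^\sigma/(c+t^\sigma)$, with $c,\sigma>0$, can be generated. Every voting rule differs from the lottery $t/(1+t)$ by more than $1/20$ at $t=2$ or at $t=4$. (ii) Every contest function with $F(t_0)=0$ and $F(2t_0)=1$ for some $t_0>0$ can be generated.
\end{cor}

So vote buying permits any shape over a narrow range of budget ratios. But the chances of a heavily outspent side must vanish at least exponentially fast.

\subsection{Picking battles}
Now let budgets be public. Define the \emph{deterrence factor} of a voting rule as the group's best winning probability per unit of lobbying, against one unit of capital:
\[
d=\sup_{\ell>0}\frac{1-p(1,\ell)}{\ell}.
\]
It lies between $1/|N|$ and $|N|$.\footnote{If $\ell<1/|N|$, the government wins every vote by making equal offers. If $\ell=|N|$, the group can match every possible offer at once.} A group with stake $\pi$ is willing to stay out if and only if it faces $K=0$ or $K\ge d\pi$.

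Suppose the government commits less than $d\pi$, and wins with probability $p$ once the group has responded. The group has chosen not to run a further campaign for the remaining prize, $p\pi$. By the two-campaign argument, this requires $K\ge dp\pi$. So a $p$ chance of victory costs at least a share $p$ of the price of certain victory.

\begin{prop}\label{prop:battles}
For any voting rules, any set of open laws and any $K^T$, the game with public budgets has an equilibrium. In every equilibrium, almost every law is either

(1) abandoned: $K_i=0$, $L_i=0$ and $p_i=0$, or

(2) secured: $K_i=d_i\pi_i$, $L_i=0$ and $p_i=1$.

\noindent There is a $\lambda\ge1$ such that almost every law with $\alpha_i/d_i>\lambda$ is secured, and almost every law with $\alpha_i/d_i<\lambda$ is abandoned.
\end{prop}

This holds after any set of deals, including none. With Tullock's lottery, by contrast, capital $K\le\pi$ buys a probability $\sqrt{K/\pi}$. The first unit spent on each law is then extremely productive, which is why the government spreads itself thinly.

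\subsection{Money in politics}
Now let budgets be secret. Lemma \ref{lem:secret} shows that an equilibrium exists for every voting rule, and that all equilibria give the same winning probabilities and expected outlays. We can therefore ask how much spending a rule induces.

\begin{prop}\label{prop:money}
Let $A=B=1$. Under every neutral voting rule, total expected spending lies between $1/2$ and $1$. There are neutral rules under which it is arbitrarily close to $\ln2\approx0.69$.
\end{prop}

The lower bound is exactly what is spent in Tullock's lottery. To see why it holds, suppose some cheap package of offers beats many of the allocations used in equilibrium. On average, those allocations beat at most half of each other. So one of them would gain by adding the package. The second claim uses Proposition \ref{prop:main}. It shows that a symmetric contest with no noise at all can leave both sides a substantial rent.

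\subsection{Networks of approval}
Often a law can pass by several overlapping routes, each needing a sequence of approvals. In a \emph{network rule}, legislators are the nodes of a directed graph. A coalition wins if it contains a path from an entry node to an exit node.

Let $\rho$ be the point closest to the origin in the convex hull of the indicator vectors of winning coalitions. The \emph{resistance} of the rule is $R=\sum_j\rho_j^2$. A special case places legislators on the edges of an undirected graph, with the government needing to connect two terminals. Treat each edge as a one-ohm resistor. Then $\rho$ is the size of the unit current on each edge, and $R$ is the effective resistance between the terminals \citep{duffin}.

\begin{prop}\label{prop:network}
Take any network rule.

(1) With secret budgets, let $t=A/(RB)$. In every equilibrium the government wins with probability $t/2$ if $t\le1$, and $1-1/(2t)$ otherwise. Its payoff is $\max\{A-RB,0\}$, and the group's is $\max\{B-A/R,0\}$.

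(2) If $\rho_j\le\frac12\min\{1,R\}$ for all $j$, then $v(R)=1/2$ and the deterrence factor is $d=R/2$.
\end{prop}

Part (1) gives the outcome of a single all-pay auction in which the government pays $R$ for each unit it bids. In the equilibrium we construct, the government defends a random route and the group attacks a random blocking coalition. Each makes offers that are uniformly distributed, on a scale proportional to $\rho_j$. Proposition \ref{prop:money} shows that this equivalence with an all-pay auction cannot extend to all voting rules.

For example, take $k\ge2$ separate routes, each with $m\ge2$ veto players. Then $\rho_j=1/k$ and $R=m/k$. Securing a law of importance $\pi$ costs $m\pi/(2k)$.

\subsection{Key Predictions}
There are three main predictions. First, governments that commit first do not lose the contests they enter. This no longer relies on deals, so the rarity of defeats is not in itself evidence that deals are being done.

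Second, procedure shapes the agenda. The government ranks laws by $\alpha_i/d_i$. It may abandon a very harmful law that faces a difficult procedure in order to secure a less harmful one. In the networks of Proposition \ref{prop:network}(2), it ranks laws by harmfulness per unit of resistance.

Third, low spending by interest groups requires commitment or some asymmetry. With secret budgets and equal stakes, each side spends at least a quarter of the prize under any neutral rule.

\subsection{Extensions}
The treatment of ties matters little. Either side can win all ties by adding an arbitrarily small amount to each offer. So another convention can change $v$ only at its countably many discontinuities.

Legislators could also have views of their own, with $j$ supporting the government when $x_j+b_j>y_j$ for a known bias $b_j$. The proof of Lemma \ref{lem:basic} is unchanged, so Tullock functions remain impossible. But $p$ need no longer depend only on $K/L$, and our proof of Proposition \ref{prop:battles} uses that it does.

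Unobserved biases are different. Conditioning on an unfavourable draw of nature changes the game itself, so the second campaign may face a harder problem than the first. This is how noise can rationalise Tullock's lottery.

\section{Conclusion}
A battle for votes can generate a wide range of contest functions, and one inequality for each side describes them all. That inequality excludes the functional form used most often in models of lobbying. It also implies that a government which moves first picks its battles, whatever the voting rule.

Some questions remain open. The legislatures we build for Proposition \ref{prop:main} are very large, and small ones may obey further restrictions. We have only located the lowest possible spending under neutral rules between $1/2$ and $\ln2$. And while our general restrictions apply to simple majority rule, we do not find its equilibrium offers.

\appendix
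\section{Proofs of Main Results}
We use the following minimax theorem \citep{fan}. Let $X$ be convex and $Y$ be compact and convex. If a real function on $X\times Y$ is affine in each argument and lower semicontinuous on $Y$, then $\sup_X\min_Y=\min_Y\sup_X$.

\subsection*{Proposition 1}
We start with the facts that hold for every voting rule.

\begin{lem}\label{lem:basic}
The value (\ref{eq:value}) exists and is lower semicontinuous in $L$. For all $K,K',L,L'\ge0$:

(A) \ $p(K,L+L')\le p(K,L)\,p(K,L')$,

(B) \ $1-p(K+K',L)\le\big(1-p(K,L)\big)\big(1-p(K',L)\big)$.
\end{lem}

\begin{proof}
The set $\{w=1\}$ is open, so $w$ is lower semicontinuous. Apply the minimax theorem to the government's finitely supported lotteries and all of the group's lotteries, with the weak topology. This gives (\ref{eq:value}), and shows that finitely supported $\mu$ suffice. For each such $\mu$, compactness makes $L\mapsto\min_{|y|\le L}w(\mu,y)$ lower semicontinuous. So the supremum over $\mu$ is too.

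\textbf{(A)} Fix $\mu$. Choose $|y|\le L$ with $w(\mu,y)\le p(K,L)$. If $w(\mu,y)=0$, the group already wins for sure. Otherwise let $\mu'$ be $\mu$ conditioned on $w(x,y)=1$, and choose $|y'|\le L'$ with $w(\mu',y')\le p(K,L')$. Since $w$ is binary and non-increasing in $y$, we have $w(x,y+y')\le w(x,y)w(x,y')$. Hence
\[
w(\mu,y+y')\le w(\mu,y)\,w(\mu',y')\le p(K,L)\,p(K,L').
\]
Take the supremum over $\mu$.

\textbf{(B)} Fix $\nu$ and $\delta>0$. Choose $|x|\le K$ that loses with probability at most $1-p(K,L)+\delta$. If it never loses, there is nothing to add. Otherwise condition $\nu$ on $x$ losing, and choose $|x'|\le K'$ that loses to this lottery with probability at most $1-p(K',L)+\delta$. The offers $x+x'$ lose only when both $x$ and $x'$ do. Let $\delta\to0$.
\end{proof}

Lemma \ref{lem:basic} says that $v(t)$ and $1-v(1/t)$ both satisfy (\ref{eq:nbu}). The inequality survives limits, so it is necessary. For the rest of the proof, assume (\ref{eq:nbu}) and fix $\varepsilon>0$. We prove claims (1) and (2) with $3\varepsilon$ in place of $\varepsilon$. They imply $|v-F|\le3\varepsilon$.

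\medskip
\textbf{Step 1.} \emph{Constants.} Both $F$ and $F^*$ are uniformly continuous in $t$, and also in $\ln t$. So we can choose the following, in order, with each condition holding for $H=F$ and $H=F^*$.
\begin{itemize}
\item An integer $T\ge2$ with $H(T)\ge1-\varepsilon$. Put $m=8T^2$.
\item A rational $r\in(1,2]$ and a $\gamma\in(0,1/(4T)]$ with
\begin{equation}\label{eq:cont}
H(rt+5m\gamma)\le H(t)+\varepsilon\quad\text{for all }t\ge0 .
\end{equation}
\item An integer $M$ such that, writing $c=(1-1/r)/M$,
\begin{equation}\label{eq:M}
c\sum_{k,l=1}^M\min\{r^{k-l}/\theta,\ \theta r^{l-k}\}>\frac2r\quad\text{for all }\theta\in[1/T,T].
\end{equation}
\item A rational $\eta>0$ with $\eta M\le1/(4T)$ and $m^2r^M\eta M\le\gamma$.
\end{itemize}
To see that $M$ exists, write the left side of (\ref{eq:M}) as
\[
(1-1/r)\sum_{|q|<M}\Big(1-\frac{|q|}{M}\Big)r^{-|q-\log_r\theta|}.
\]
This is continuous in $\theta$. It increases with $M$ to $r^{-f}+r^{f-1}\ge2/\sqrt r>2/r$, where $f$ is the fractional part of $\log_r\theta$. By compactness, one $M$ works for all $\theta\in[1/T,T]$. The last constant is an integer $n$, which we take to be large given all the others.

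\medskip
\textbf{Step 2.} \emph{Legislators and plans.} Give each side $n$ \emph{plans}. Two plans are \emph{rivals} if they belong to different sides. When $F=F^*$ and we want a neutral rule, instead use one set of $n$ plans for both sides, and call any two distinct plans rivals. In either case, number the plans.

Take independent random variables $\xi_a$, one for each plan $a$. The event $E_{ak}=\{\xi_a=r^k\}$ has probability $\eta r^{-k}$ for $k=1,\dots,M$, and otherwise $\xi_a=0$. These probabilities are rational. So we can realise all the $\xi_a$ on a finite set $N$ with the uniform distribution. This set is the legislature. From now on, $\Pr$ and $\E$ denote shares of, and averages over, legislators. Note that $\E\xi_a=\eta M$ and $\Pr(\xi_a>0)\le\eta M$.

Each side's lottery picks one of its plans $a$ uniformly at random, and divides its budget in proportion to $\xi_a$.

\medskip
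\textbf{Step 3.} \emph{Quotas.} For either side, let $H$ denote its opponent's contest function. So $H=F$ for the group and $H=F^*$ for the government. We claim that, for large $n$, there are numbers $\theta_{ab}\in[1/T,T]$ for all rivals $a,b$, with $\theta_{ab}\theta_{ba}=1$ and the following property.

\begin{quote}
Take either side, any set $J$ of fewer than $m$ of its opponent's plans, and any multiples $\tau_b\in[0,T]$ of $\gamma$, for $b\in J$. Then at least
\begin{equation}\label{eq:quota}
n\Big[\prod_{b\in J}\big(1-H(\tau_b)\big)-\varepsilon\Big]
\end{equation}
of its own plans $a\notin J$ have $\theta_{ab}\ge\tau_b$ for all $b\in J$.
\end{quote}

For each pair of rivals, independently draw $Z$ with distribution function $F$. Let $a$ be the group's plan in the pair (in the neutral case, the lower-numbered plan) and $b$ the other. Let $\theta_{ab}$ be the point of $[1/T,T]$ nearest to $Z$, and let $\theta_{ba}=1/\theta_{ab}$. Note that $1/Z$ has distribution function $F^*$. So for a plan $a$ of either side and any $\tau\le T$, the chance that $\theta_{ab}\ge\tau$ is at least $1-H(\tau)$.

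Fix a side, $J$ and $(\tau_b)$. There are at least $n-m$ plans $a\notin J$. They qualify independently, each with chance at least $\prod_{b\in J}(1-H(\tau_b))$. If $n\ge2m/\varepsilon$, Hoeffding's inequality bounds the chance of falling short of (\ref{eq:quota}) by $e^{-n\varepsilon^2/2}$. The number of choices of side, $J$ and $(\tau_b)$ is polynomial in $n$. So for large $n$, some draw works for all of them. Fix that draw.

\medskip
\textbf{Step 4.} \emph{The voting rule.} For rivals $a,b$, define the \emph{shortfall} of a coalition $S$ as
\[
D_{ab}(S)=c\sum_{k,l=1}^M r^{k-l}\,\Pr(N\setminus S\mid E_{ak}\cap E_{bl}).
\]
Say that $S$ \emph{carries} plan $a$ if $\Pr(S\mid E_{a1})>1/2$ and $D_{ab}(S)\le\theta_{ab}/r$ for every rival $b$. Adding members preserves this property. The coalition $N$ carries every plan, and $\emptyset$ carries none.

Suppose $S$ carries $a$ and $S'$ carries $b$, where $a$ and $b$ are equal or are rivals. We claim that $S$ and $S'$ meet. If $a=b$, both contain more than half of $E_{a1}$. Now let $a,b$ be rivals and suppose $S\cap S'=\emptyset$. Then the shares of $E_{ak}\cap E_{bl}$ missed by $S$ and by $S'$ add up to at least one. With $\theta=\theta_{ab}$, this gives
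\[
\frac2r\ \ge\ \frac{D_{ab}(S)}{\theta}+\theta D_{ba}(S')\ \ge\ c\sum_{k,l=1}^M\min\{r^{k-l}/\theta,\ \theta r^{l-k}\},
\]
which contradicts (\ref{eq:M}).

In the general case, declare a coalition winning if it carries some government plan. By the claim, any coalition that carries a group plan is blocking. In the neutral case, the coalitions that carry some plan meet pairwise. Extend them to a maximal family of non-empty coalitions that meet pairwise. Such a family is closed under adding members, and contains every coalition that meets all of its members. So it is a neutral voting rule.

In both cases, a side wins the law whenever the legislators to whom it makes strictly higher offers carry one of its plans.

\medskip
\textbf{Step 5.} \emph{Arbitrary offers affect almost all plans in the same way.} Fix a side and any offers $z$ by its opponent. Let $t$ be the ratio of the opponent's budget to its own. Rescale all offers so that using plan $a$ means offering exactly $\xi_a$. Then $\E z\le t\eta M$. Put $S_a=\{\xi_a>z\}$. It remains to show that
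\begin{equation}\label{eq:goal}
S_a\text{ carries }a\text{ for a share at least }1-H(t)-3\varepsilon\text{ of this side's plans.}
\end{equation}
If $rt+5m\gamma>T$, then (\ref{eq:cont}) gives $H(t)\ge1-2\varepsilon$ and there is nothing to prove. So assume $rt+5m\gamma\le T$.

For each of the opponent's plans $b$, measure the money placed on it by
\[
\zeta_b=\frac{\E\big[\min\{z,r^M\}\,\mathbf{1}\{\xi_b>0\}\big]}{\eta M}.
\]
Let $h_k=\mathbf{1}\{z\ge r^k\}$ and $\varphi_{ak}=\mathbf{1}_{E_{ak}}/\Pr(E_{ak})-1$. Put $\beta=\gamma/(2Mr^M)$ and $Q=r^M/\eta$. Call a plan $a$ \emph{regular} if
\[
|\E h_k\varphi_{ak}|\le\beta\quad\text{and}\quad|\E h_k\varphi_{ak}\varphi_{bl}|\le\beta\qquad\text{for all }k,l\text{ and all rivals }b.
\]
The $\varphi$'s have mean zero and are independent across plans. So for fixed $k$ and $l$, each of the three families $\{\varphi_{ak}\}_a$, $\{\varphi_{ak}\varphi_{bl}\}_{a<b}$ and $\{\varphi_{ak}\varphi_{bl}\}_{a>b}$ is orthogonal. Every member $\psi$ has $\E\psi^2\le Q^2$, and $\E h_k^2\le1$. By Bessel's inequality, at most $Q^2/\beta^2$ members of each family have $|\E h_k\psi|>\beta$. So at most $3M^2Q^2/\beta^2$ plans are not regular. This bound depends on neither $z$ nor $n$. We take $n$ large enough that it is at most $\varepsilon n$.

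Let $a$ be regular. On $E_{ak}$, the indicator of $N\setminus S_a$ is $h_k$. Therefore
\[
\Pr(N\setminus S_a\mid E_{a1})=\E h_1(1+\varphi_{a1})\le\E z+\beta\le\tfrac14+\beta<\tfrac12 .
\]
Similarly, for any rival $b$,
\[
\Pr(N\setminus S_a\mid E_{ak}\cap E_{bl})=\E h_k(1+\varphi_{ak})(1+\varphi_{bl})\le\E[h_k\mid E_{bl}]+2\beta .
\]
Now use $\sum_k(r^k-r^{k-1})h_k\le\min\{z,r^M\}$ and $c\sum_{k,l}r^{k-l}\le Mr^M$. These yield
\begin{equation}\label{eq:short}
D_{ab}(S_a)\le\frac1M\sum_{l=1}^M r^{-l}\,\E\big[\min\{z,r^M\}\mid E_{bl}\big]+\gamma=\zeta_b+\gamma .
\end{equation}

\textbf{Step 6.} \emph{Splitting the money does not help.} Take any set $J$ of at most $m$ of the opponent's plans. At each legislator, the number of $b\in J$ with $\xi_b>0$ is at most one plus the number of pairs $\{b,b'\}\subseteq J$ with $\xi_b,\xi_{b'}>0$. For each pair, this happens on a share at most $(\eta M)^2$ of legislators. Hence
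\begin{equation}\label{eq:add}
\sum_{b\in J}\zeta_b\le t+m^2r^M\eta M\le t+\gamma .
\end{equation}
Now let $J=\{b:\zeta_b>1/(4T)\}$. It has fewer than $m$ members, since any $m$ of them would have a sum above $2T>t+\gamma$. For a rival $b\notin J$ of $a$, we automatically have $r(\zeta_b+\gamma)\le1/T\le\theta_{ab}$. For $b\in J$, let $\tau_b$ be $r(\zeta_b+\gamma)$ rounded up to a multiple of $\gamma$. By (\ref{eq:add}),
\[
\sum_{b\in J}\tau_b\le r(t+\gamma)+3m\gamma\le rt+5m\gamma\le T .
\]
By Step 5 and (\ref{eq:short}), $S_a$ carries $a$ whenever $a\notin J$ is regular and $\theta_{ab}\ge\tau_b$ for all $b\in J$. Using (\ref{eq:quota}), then (\ref{eq:nbu}), then (\ref{eq:cont}), the share of such plans is at least
\[
\prod_{b\in J}\big(1-H(\tau_b)\big)-2\varepsilon\ \ge\ 1-H\Big(\sum_{b\in J}\tau_b\Big)-2\varepsilon\ \ge\ 1-H(t)-3\varepsilon .
\]
This proves (\ref{eq:goal}). For the government, $1-H(t)=1-F^*(L/K)=F(K/L)$. For the group, $1-H(t)=1-F(K/L)$. These are claims (1) and (2). \qed

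\subsection*{Corollary 1}
\textbf{(i)} Condition (\ref{eq:nbu}) gives $1-F(k)\le(1-F(1))^k$ for all integers $k\ge1$. A Tullock function has $F(1)>0$ but $1-F(k)=c/(c+k^\sigma)$, so this fails for large $k$. Next, if $1-v(2)\le\frac13+\frac1{20}$, then Lemma \ref{lem:basic} gives $1-v(4)\le(23/60)^2<\frac15-\frac1{20}$.

\textbf{(ii)} If $s\le t_0$ or $t\le t_0$, then (\ref{eq:nbu}) for $F$ is just monotonicity. Otherwise its left side is zero. The same argument applies to $F^*$, with $1/(2t_0)$ in place of $t_0$. \qed

\subsection*{Proposition 2}
\textbf{Step 1.} \emph{One law.} The group's payoff is upper semicontinuous in $L$ by Lemma \ref{lem:basic}, and negative for $L>\pi$. So it has a best response $L$. Write $p=p(K,L)$ and suppose $K>0$. By Lemma \ref{lem:basic}(A), spending an extra $K\ell$ lowers $p$ by at least $p\,(1-p(1,\ell))$. This cannot be profitable, so $\pi p\,(1-p(1,\ell))\le K\ell$ for every $\ell>0$. That is,
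\begin{equation}\label{eq:price}
d\pi p\le K .
\end{equation}
This also holds when $K=0$, as then $p=0$. Next, if $K>0$, the group's payoff from $L$ is at most $L(d\pi/K-1)$, and its payoff from $L=0$ is zero. So $L=0$ is a best response when $K=d\pi$, and the only one when $K>d\pi$.

\textbf{Step 2.} \emph{An upper bound for the government.} Let $V$ be the value of the problem
\[
\max_{0\le q_i\le1}\ \int_I(\alpha_i-d_i)\pi_iq_i\d i\quad\text{subject to}\quad\int_I d_i\pi_iq_i\d i\le K^T .
\]
This is a fractional knapsack problem. It is solved by taking laws in decreasing order of $\alpha_i/d_i$, until the capital runs out or the ratio falls to one. Let $\lambda\ge1$ be the resulting cut-off. Almost everywhere, any solution has $q_i=1$ above the cut-off and $q_i=0$ below it. As laws are atomless, one solution is the indicator of a set $I^*$.

Take any allocation of capital, followed by best responses. By (\ref{eq:price}), $q=p$ is feasible in this problem, and
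\begin{equation}\label{eq:gap}
u_G=\int_I(\alpha_i-d_i)\pi_ip_i\d i-\int_I(K_i-d_i\pi_ip_i)\d i-\int_IL_i\d i\ \le\ V .
\end{equation}

\textbf{Step 3.} \emph{Equilibria.} Let each group use its smallest best response. This is measurable, since for each rule $L_i/K_i$ is then monotone in $K_i/\pi_i>0$. Committing $d_i\pi_i$ on $I^*$ and nothing elsewhere yields $V$. So this is an equilibrium.

Now take any equilibrium. The government could commit $(1+\delta)d_i\pi_i$ on an initial segment of $I^*$ holding a share $1/(1+\delta)$ of $\int_{I^*}d_i\pi_i\d i$, and nothing elsewhere. This is affordable and leads to no lobbying. Its payoff tends to $V$ as $\delta\to0$. So (\ref{eq:gap}) holds with equality in equilibrium. Hence $p$ solves the knapsack problem, and $K_i=d_i\pi_ip_i$ and $L_i=0$ almost everywhere. Finally, $L_i=0$ implies $p_i\in\{0,1\}$. \qed

\subsection*{Proposition 3}
We first show that outcomes with secret budgets are well defined. The scaling argument below is also used by \citet{kuang} for Tullock battles. Let $w^+$ be the outcome when tied legislators support the government. Put $U=w-|x|/A+|y|/B$, and define $U^+$ in the same way from $w^+$.

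\begin{lem}\label{lem:secret}
For every voting rule, the game with secret budgets has an equilibrium. All equilibria have the same winning probabilities and the same expected outlays.
\end{lem}

\begin{proof}
Offers with $|x|>A$ or $|y|>B$ are strictly worse than offering nothing. Rescaling a player's payoff, and adding a term she does not control, leaves her best responses unchanged. So equilibria are the saddle points of $U$.

Restrict offers to $|x|\le2A$ and $|y|\le2B$. The function $U$ is lower semicontinuous and $U^+\ge U$ is upper semicontinuous. By the minimax theorem they have values $\omega\le\omega^+$, and there are lotteries $\nu,\mu$ with $U(x,\nu)\le\omega$ and $U^+(\mu,y)\ge\omega^+$ for all such $x,y$. For $|y|\le B$ and small $\delta>0$, we have $w(x,y)\ge w^+(x,y+\delta\mathbf{1})$. Letting $\delta\to0$ gives $U(\mu,y)\ge\omega^+\ge\omega$. Larger offers are dominated, so $(\mu,\nu)$ is a saddle point of $U$.

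In any equilibrium, let $e_1$ and $e_2$ be the expectations of $|x|/A$ and $|y|/B$. Multiplying $x$ by $s>0$ changes the government's winning probability by the same amount, $\Delta$, as dividing $y$ by $s$. Neither deviation is profitable, so $(1-1/s)e_2\le\Delta\le(s-1)e_1$. Letting $s\to1$ from both sides gives $e_1=e_2$. So the government wins with probability $\omega$. Saddle points are interchangeable, so the common value of $e_1$ and $e_2$ is the same in all of them.
\end{proof}

\textbf{Step 1.} \emph{There is a symmetric equilibrium.} Let $(\mu,\nu)$ be an equilibrium. Neutrality gives $w^+(x,y)=1-w(y,x)$, and so $U^+(x,y)=1-U(y,x)$. Adding $\delta\mathbf{1}$ to $x$ shows that $U^+(x,\nu)\le\omega$ for all $x$. Hence $U(\nu,y)\ge1-\omega$ for all $y$, and so $\omega\ge1/2$. Also $U(x,\mu)\le U^+(x,\mu)=1-U(\mu,x)\le1-\omega$ for all $x$, and so $\omega\le1/2$. Therefore $(\nu,\nu)$ is an equilibrium, and $w(\nu,\nu)=1/2$. Let $e$ be each side's expected outlay. The payoff $1/2-e$ is non-negative, so $e\le1/2$.

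\textbf{Step 2.} \emph{The lower bound.} Fix any $x$ and let $Y=\{y:w(x,y)=1\}$. Almost every $y$ drawn from $\nu$ is a best response to $\nu$ for the government. The offers $x+y$ beat everything that $y$ beats, and all of $Y$. As adding $x$ is not profitable,
\[
\nu\{y'\in Y:w(y,y')=0\}\le|x|\qquad\text{for $\nu$-almost every }y .
\]
Integrate this over $y\in Y$. Neutrality gives $w(y,y')+w(y',y)\le1$, so the left side integrates to at least $\nu(Y)^2/2$. Hence $w(x,\nu)=\nu(Y)\le2|x|$. Integrating this over $x$ drawn from $\nu$ gives $1/2\le2e$.

\textbf{Step 3.} \emph{The example.} Let $F(t)=2^{-1/t}$ for $0<t\le1$ and $F(t)=1-2^{-t}$ for $t\ge1$. Then $F=F^*$. To check (\ref{eq:nbu}), it suffices that $-\ln(1-F(t))/t$ is non-decreasing, as this makes $-\ln(1-F)$ superadditive. The ratio is constant for $t\ge1$. For $t\le1$ it equals $\ln u\,\ln(1-u)/\ln2$, where $u=2^{-1/t}\le1/2$. Its derivative in $u$ has the sign of $(1-u)\ln(1-u)-u\ln u$. This is concave on $[0,1/2]$ and vanishes at both ends, so it is non-negative.

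Let $\kappa=F'(1)=(\ln2)/2$. The function $F$ is convex on $[0,\kappa]$ and concave on $[\kappa,\infty)$, and $F(0)<1/2-\kappa$. So $F(t)\le1/2+\kappa(t-1)$ for all $t\ge0$.

Take the neutral rule from Proposition \ref{prop:main}. With budget $K>0$, the government's lottery beats any $y$ with probability at least $1-F(|y|/K)-\varepsilon$. Deviating to it is not profitable, so
\[
\tfrac12+\kappa-\kappa e/K-\varepsilon-K\le\tfrac12-e .
\]
Setting $K=\sqrt{\kappa e}$ gives $(\sqrt\kappa-\sqrt e)^2\le\varepsilon$. So $2e\to\ln2$ as $\varepsilon\to0$. \qed

\subsection*{Proposition 4}
\textbf{Step 1.} \emph{A random route and a random cut.} Write $\rho(S)=\sum_{j\in S}\rho_j$. By the definition of $\rho$, there is a random winning coalition $P$ that contains each $j$ with probability $\rho_j$. The first order condition for $\rho$ to be closest to the origin is that $\rho(S)\ge R$ for every winning $S$. The expectation of $\rho(P)$ is $R$, so $\rho(P)=R$ almost surely.

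Let $\delta_j$ be the smallest value of $\rho(S)$ over paths $S$ from an entry node to $j$, counting $j$ itself, with $\delta_j=\infty$ if there is none. Draw $\tau$ uniformly from $(0,R)$ and put $C=\{j:\delta_j-\rho_j<\tau\le\delta_j\}$. Then $C$ contains $j$ with probability at most $\rho_j/R$. Every exit node has $\delta_j\ge R$. So any path from an entry to an exit has a first node with $\delta_j\ge\tau$, and that node is in $C$. Hence $C$ is blocking.

Any blocking coalition meets $P$ with certainty, so its $\rho$-weight is at least one. The expectation of $\rho(C)$ is at most $\sum_j\rho_j^2/R=1$. So $\rho(C)=1$ almost surely.

\textbf{Step 2.} \emph{Two guarantees.} Fix $h>0$. Under $\mu_h$, the government draws $P$ and offers $h\rho_jV_j$ to each $j\in P$, and nothing to anyone else. Given $P$, each $V_j$ is uniform on $[0,1]$; their joint distribution is arbitrary. Define $\nu_h$ in the same way for the group, using $C$. The expected outlays are $hR/2$ and $h/2$. To win, the group must match some offer on $P$, and the government must beat some offer on $C$. Summing the chances of these events over legislators gives
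\begin{equation}\label{eq:guar}
1-w(\mu_h,y)\le\sum_{j:\rho_j>0}\rho_j\frac{y_j}{h\rho_j}\le\frac{|y|}{h},\qquad
w(x,\nu_h)\le\sum_{j:\rho_j>0}\frac{\rho_j}{R}\frac{x_j}{h\rho_j}\le\frac{|x|}{hR}.
\end{equation}

\textbf{Step 3.} \emph{Secret budgets.} Let $h=\min\{A/R,B\}$, $a=h/B$ and $b=hR/A$. Then $a,b\le1$, and at least one of them equals one. The government plays $\mu_h$ with probability $a$, and the group plays $\nu_h$ with probability $b$. Otherwise they offer nothing. By (\ref{eq:guar}), no offers give the government more than $A(1-b)$, or the group more than $B(1-a)$.

Let $p$ be the government's winning probability under these strategies. For their own payoffs, the two bounds read
\[
p-ab/2\le1-b,\qquad 1-p-ab/2\le1-a .
\]
The slacks add up to $(1-a)(1-b)=0$. So both bounds are attained, and this is an equilibrium with $p=1-b+ab/2$. Substituting for $a$ and $b$ gives the stated probability and payoffs. By Lemma \ref{lem:secret}, they are the same in every equilibrium.

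\textbf{Step 4.} \emph{Fixed budgets.} We use the sphere construction of \citet{gross}. Let $S$ be the realised $P$ or $C$. Under the assumption in (2), $0<\rho_j\le\rho(S)/2$ for all $j\in S$. So these numbers are the sides of a (possibly degenerate) polygon. That is, there are unit vectors $o_j\in\mathbb{R}^3$ with $\sum_{j\in S}\rho_jo_j=0$. Draw $O$ uniformly from the unit sphere in $\mathbb{R}^3$ and put $V_j=(1+O\cdot o_j)/2$. Each $V_j$ is uniform on $[0,1]$, and $\sum_{j\in S}\rho_jV_j=\rho(S)/2$.

So $\mu_h$ and $\nu_h$ can be made to cost exactly $hR/2$ and $h/2$. With $h=2$, the two bounds in (\ref{eq:guar}) give $v(R)=1/2$. With $h=2/R$, the first gives $1-p(1,\ell)\le R\ell/2$ for all $\ell>0$. This holds with equality at $\ell=1/R$, because $v(R)=1/2$. Hence $d=R/2$. \qed

\end{document}
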